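\documentclass[11pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}

\newcommand{\fas}{\mathrm{fas}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Inapproximability of Token Swapping on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Token Swapping asks for the fewest exchanges along the edges of a graph that
realize a given permutation. On trees the problem is NP-hard and admits a
$2$-approximation, and it has been open whether it admits an approximation
scheme. We show that it does not, unless P=NP: every ratio below
$\frac{62}{57}$ is NP-hard to achieve, already on subdivided stars. This also
improves the threshold $\frac{14}{13}$ of Hiken and Wein for general graphs.
Under the Unique Games Conjecture our bound becomes $\frac54$. Finally, the
problem remains APX-hard on subdivided stars whose legs have length at most two.
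\end{abstract}

\section{Introduction}

In Token Swapping every vertex of a graph holds a token, and we must bring all
tokens to prescribed destinations with as few exchanges of adjacent tokens as
possible. The case of trees has been studied since the work of Akers and
Krishnamurthy on routing in interconnection networks \cite{AK89}, and is also
known as sorting with a transposition tree. Exact polynomial-time algorithms are
known for paths, stars \cite{AK89} and brooms \cite{V99}. For arbitrary trees
there are three different $2$-approximation algorithms \cite{AK89,VP95,Y15} (see
\cite{Biniaz} for a survey), while for general graphs Miltzow et al.\
\cite{M16} gave a $4$-approximation.

Lower bounds have been much harder to obtain for trees than for general graphs.
Miltzow et al.\ proved that the general problem is APX-hard, and Hiken and Wein
\cite{HW25} raised the threshold to $\frac{14}{13}$, the best value that we are
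aware of. Bonnet, Miltzow and Rz\k{a}\.{z}ewski \cite{BMR18} proved NP-hardness
for graphs of constant treewidth and diameter. NP-hardness for trees was
established only in 2022, by Aichholzer et al.\ \cite{A22}, who also showed that
a broad class of algorithms cannot beat the ratio $2$. To our knowledge no
hardness of approximation was known for trees, so that even a polynomial-time
approximation scheme remained possible.

\textbf{Overview}: We rule out such a scheme. Our rounding step echoes the method that Lampis
\cite{L12} used for the Traveling Salesman Problem. There, one first passes to
an intermediate constraint satisfaction problem (CSP) in which the number of
occurrences of each variable is under control. The cost of a solution is then
split into a fixed part and an excess. No attempt is made to transform an
arbitrary solution into a well-behaved one. Instead, the excess is handed out as
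credit, and the credit is shown to pay for the constraints violated by a random
assignment read off the solution.

Our trees are subdivided stars, also called spiders. The main new ingredient is
an inequality (Lemma \ref{lem:leg}) for the excess on a single leg. It says that
a leg has a natural timetable for releasing and receiving tokens, and that every
step by which a token leaves early or arrives late costs a swap. A token that
travels from one leg to another therefore acts as a precedence constraint. This
lets us represent the vertices of a digraph by legs, and extract an ordering of
them from any sequence of swaps by choosing a random threshold. That cyclic
precedence constraints make rearrangement problems hard is an old observation,
made for example for blocks-world planning by Gupta and Nau \cite{GN92}.

The same inequality is useful for very short legs. In that case we start from
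Vertex Cover in graphs of bounded degree, whose hardness rests on the amplifier
technique of Berman and Karpinski \cite{BK99}, and we separate honest from
dishonest gadgets as in \cite{L12}.

Our results are the following. The first two are obtained from the construction
of Section \ref{sec:long} and Lemmata \ref{lem:easy}, \ref{lem:hard}, and the
third from Section \ref{sec:short}.

\begin{theorem}\label{thm:np}
For every $\epsilon>0$ it is NP-hard to approximate Token Swapping on spiders
within a factor of $\frac{62}{57}-\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:ug}
If the Unique Games Conjecture \cite{K02} holds, then for every $\epsilon>0$ it
is NP-hard to approximate Token Swapping on spiders within a factor of
$\frac54-\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:short}
For every $\epsilon>0$ it is NP-hard to approximate Token Swapping within a
factor of $\frac{5357}{5356}-\epsilon$ on spiders whose legs have length at most
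two. In particular, the problem is APX-hard on trees of diameter four.
\end{theorem}

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$ and $(x)^+$ for $\max(x,0)$. An instance of
Token Swapping is a connected graph with one token on each vertex. Each token
has a destination, and different tokens have different destinations. A
\emph{swap} exchanges the tokens at the two ends of an edge. A \emph{solution}
is a sequence of swaps after which every token is at its destination. Its cost
is the number of swaps, and $\OPT$ is the minimum cost. Time $t$ is the moment
just after the $t$-th swap.

A \emph{spider} consists of a vertex $s$, the \emph{center}, and disjoint paths,
the \emph{legs}, each attached to $s$ by one end. A leg of length $k$ has one
vertex at each \emph{depth} $1,\ldots,k$, where depth is distance from $s$. It
has $k$ edges, since we count the edge to $s$ as part of the leg. A token moves
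\emph{up} when it moves towards $s$, and \emph{down} otherwise.

We will use two operations on a leg. A \emph{push to depth $b$} moves the token
at $s$ down to depth $b$, using $b$ swaps. The token at depth $1$ is released to
$s$, and the tokens at depths $2,\ldots,b$ move up by one. A \emph{pull from
depth $a$} is the inverse of a push to depth $a$. It uses $a$ swaps, brings the
token at depth $a$ to $s$, and does not affect greater depths.

\subsection{Forced swaps}

The \emph{natives} of a leg are the tokens that start in it, and its
\emph{guests} are the tokens whose destination lies in it. A leg is
\emph{active} if none of its natives is also one of its guests. We denote by
$a(z)$ the starting depth of a token $z$, and by $b(z)$ the depth of its
destination.

Fix a solution. Every native or guest $z$ of an active leg has to visit the
center. Let $\tau(z)$ be the first time at which it is there. Different tokens
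have different values of $\tau$. The \emph{clock} of an active leg $P$ is
\[
 c_P(t)=|\{z : z \text{ is a native of } P \text{ and } \tau(z)\le t\}|.
\]

An active leg of length $k$ can be served by pushing its guests to depths
$k,k-1,\ldots,1$, provided that each is at the center when needed. This takes
$k(k+1)/2$ swaps. The native $z$ is then the $a(z)$-th to be released, and the
guest $z$ is needed when the clock shows $k-b(z)$. The next lemma charges for
deviations from this timetable. Its first sum comes from the familiar comparison
between displacement and inversions \cite{DG77}.

\begin{lemma}\label{lem:leg}
In any solution, the number of swaps on the edges of an active leg $P$ of length
$k$ is at least
\[
 \frac{k(k+1)}2+\sum_{z\text{ native}}\bigl(a(z)-c_P(\tau(z))\bigr)^+
 +\sum_{z\text{ guest}}\bigl(b(z)+c_P(\tau(z))-k\bigr)^+ .
\]
\end{lemma}

\begin{proof}
Say that a native $z$ is \emph{fresh} during the swaps $1,\ldots,\tau(z)$. Every
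swap on $P$ moves one token up and one token down. It has \emph{type I} if the
token that moves up is a fresh native, and \emph{type II} otherwise.

We first count the swaps of type I. If the native $z$ moves down $d(z)$ times
while fresh, then it moves up $a(z)+d(z)$ times while fresh. So there are exactly
$k(k+1)/2+\sum_z d(z)$ such swaps. Now fix a native $z$ and let
$c=c_P(\tau(z))$. By time $\tau(z)$ only $c-1$ other natives have visited the
center. Hence, at least $a(z)-c$ of the $a(z)-1$ natives that started above $z$
have never left $P$. Each such native $w$ is now below $z$. Therefore there was
a swap in which $z$ moved up and $w$ moved down, and $w$ was fresh during it.
Different pairs $(z,w)$ give different swaps. It follows that $\sum_w d(w)$ is
at least the first sum in the statement.

Next we count the swaps of type II. Fix a guest $z$, let $c=c_P(\tau(z))$, and
regard $z$ as having depth $0$ whenever it is outside $P$. After time $\tau(z)$
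its depth increases by $b(z)$ in total, and only $k-c$ natives are ever fresh.
Let $w$ be one of them. While $w$ is fresh, the relative order of $z$ and $w$
changes only when they are swapped with each other. These swaps thus alternate
in direction, and together they increase the depth of $z$ by at most one. So $z$
moves down at least $b(z)-(k-c)$ times in swaps on $P$ whose other token is not
a fresh native. These swaps have type II, and different guests give different
swaps. This accounts for the second sum. \qed
\end{proof}

We call the first $k(k+1)/2$ swaps on an active leg \emph{forced}, and the number
of its remaining swaps the \emph{excess} of the leg.

\section{Intermediate CSPs}

Lemma \ref{lem:leg} is about the order in which events happen, so our main
starting point is an ordering problem. Digraphs may have parallel arcs, but no
loops. Given an ordering of the vertices, the arc $(u,v)$ is \emph{forward} if
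$u$ precedes $v$, and \emph{backward} otherwise. Let $\fas(H)$ be the minimum,
over all orderings, of the fraction of arcs of $H$ that are backward. We will
say that \emph{the gap $(f,\frac12)$ is hard} if for every $\epsilon>0$ it is
NP-hard to distinguish $\fas(H)\le f+\epsilon$ from
$\fas(H)\ge\frac12-\epsilon$.

\begin{theorem}[\cite{BK19,GHMRC}]\label{thm:mas}
The gap $(\frac14,\frac12)$ is hard. If the Unique Games Conjecture holds, then
the gap $(0,\frac12)$ is hard.
\end{theorem}

The first part is the gap behind the $(\frac23+\epsilon)$-hardness of Maximum
Acyclic Subgraph proved by Bhangale and Khot \cite{BK19}. The second is due to
Guruswami et al.\ \cite{GHMRC}. Arc weights make no difference here: they can be
scaled and rounded to polynomially bounded integers, changing $\fas$ by $o(1)$,
and then replaced by parallel arcs.

\subsection{Equal Occurrences}

All vertices will be represented by legs of the same length, so we need them to
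occur equally often. A digraph is \emph{$D$-regular} if all in-degrees and
out-degrees equal $D$. We obtain regularity by a standard replacement of
vertices with clouds (see for example \cite{T01}).

\begin{lemma}\label{lem:regular}
If the gap $(f,\frac12)$ is hard, then it is hard for regular digraphs. The
degree $D$ may depend on the instance.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$, and let $H$ be an instance of the gap problem with $m$
arcs and no isolated vertices. Let $d^+_v,d^-_v$ be the out-degree and in-degree
of $v$, let $d_v=\max(d_v^+,d_v^-)$, and let $\Delta=\sum_v|d_v^+-d_v^-|$.

The set $S=\{v:d_v^+>d_v^-\}$ has $\Delta/2$ more outgoing than incoming arcs.
Put $S$ first, and order $S$ and its complement so that at most half of the arcs
inside each are backward. This leaves at most $m/2-\Delta/4$ backward arcs.
Thus, if $\Delta>4\epsilon m$ then $\fas(H)<\frac12-\epsilon$, and we can output
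a fixed directed cycle of length at least $1/\epsilon$. We may therefore assume
that $N=\sum_v d_v=m+\Delta/2$ lies between $m$ and $(1+2\epsilon)m$.

Let $D=\lceil m^2/\epsilon\rceil$. Replace each vertex $v$ by a cloud of $d_v$
copies. For each arc $(u,v)$, add $\lfloor D/(d_ud_v)\rfloor$ arcs from every
copy of $u$ to every copy of $v$. All in-degrees and out-degrees are now at most
$D$, and each arc of $H$ has produced between $(1-\epsilon)D$ and $D$ arcs. At
most $ND-(1-\epsilon)mD\le3\epsilon mD$ arcs are missing for $D$-regularity.
Take two disjoint copies of this digraph and supply the missing arcs between the
two copies, so that no loops arise. Call the resulting $D$-regular digraph $H'$.

Ordering the clouds according to an ordering of $H$ shows that
$\fas(H')\le\fas(H)+3\epsilon$. Conversely, take an ordering of $H'$ and
consider one of the two copies. Choose a random representative of each cloud,
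independently. In the ordering of $H$ so obtained, an arc is backward with
probability equal to the fraction of backward arcs among those it produced.
Hence,
\[
 \fas(H')\ge\frac{1-\epsilon}{1+2\epsilon}\,\fas(H).
\]
As $\epsilon$ is arbitrary, the lemma follows. \qed
\end{proof}

\subsection{Bounded Occurrences}

For Theorem \ref{thm:short} the number of occurrences has to be an absolute
constant. Let $\vc(G)$ denote the size of a minimum vertex cover of $G$. We use
the following result of Chleb\'{\i}k and Chleb\'{\i}kov\'a, which refines the
amplifier constructions of \cite{BK99}.

\begin{theorem}[\cite{CC06}]\label{thm:vc}
For every $\epsilon>0$ it is NP-hard to approximate Vertex Cover on $4$-regular
graphs within a factor of $\frac{53}{52}-\epsilon$.
\end{theorem}

\section{Token Swapping on Spiders}\label{sec:long}

\subsection{Construction}

Let $H$ be a $D$-regular digraph with $N$ vertices. By K\H{o}nig's theorem its
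arcs can be partitioned into $D$ permutations $\pi_0,\ldots,\pi_{D-1}$ of the
vertex set, where $\pi_i$ consists of the arcs $(u,\pi_i(u))$. None of them has
a fixed point. Let $k$ be a multiple of $20D$ and let $q=\alpha k$, where
$\alpha\in\{\frac25,\frac12\}$. Then $q$ is a multiple of $2D$ and $k-q-D>0$.

For each vertex $u$ of $H$ the spider has a \emph{long leg} $P_u$ of length $k$.
We write $c_u$ for its clock. The $q$ deepest natives of $P_u$ are called
\emph{critical}. For $j\in[q]$, the $j$-th critical token of $P_u$ starts at
depth $a_j$, and its destination is the vertex at depth $b_j$ of $P_v$, where
\[
 a_j=k-q+j,\qquad b_j=k+1-j,\qquad v=\pi_{j\bmod D}(u).
\]
We say that this token \emph{represents} the arc $(u,v)$ of $\pi_{j\bmod D}$.
Since the $\pi_i$ are permutations, each of the $q$ deepest vertices of each
long leg is the destination of exactly one critical token.

For every other vertex of a long leg we attach a new leaf to the center. The
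tokens on this vertex and on its leaf have each other's starting points as
destinations. Finally, we attach $Nk$ further leaves to the center. The tokens
on these leaves and the token on the center start at their destinations, and we
call them \emph{dummies}. Observe that all long legs are active.

The center together with the legs of length one is called the \emph{pool}. It is
a star, so any token in the pool can be brought to the center with one swap.

It will be convenient to divide $[q]$ into the \emph{blocks}
$J_r=\{(r-1)D+1,\ldots,rD\}$, for $r\in[q/D]$. Among the critical tokens whose
index lies in a given block, each arc of $H$ is represented exactly once. We let
$L=Nk(k+1)/2$ be the number of forced swaps on the long legs.

\subsection{From Ordering to Swaps}

Given an ordering of $H$, we serve the legs one after the other. Only the tokens
that represent backward arcs need special treatment. Each of them is either
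extracted in advance or delivered at the end, whichever is cheaper.

\begin{lemma}\label{lem:easy}
If $H$ has an ordering in which a fraction $f$ of the arcs is backward, then
there is a solution of cost at most
\[
 L+fN\left(qk-\tfrac34q^2\right)+O(NkD).
\]
\end{lemma}

\begin{proof}
A critical token $z$ that represents a backward arc is \emph{early} if
$a(z)\le b(z)$, and \emph{late} otherwise. The solution has four phases. Before
each push or pull we spend at most one swap to bring the required token from the
pool to the center. The pool always contains a dummy, because there are $Nk+1$
dummies and the long legs have only $Nk$ vertices.

First, in each long leg we pull the early natives, in order of increasing depth,
each time with a dummy at the center. A pull does not affect greater depths, so
the token $z$ costs $a(z)$ swaps.

Second, we go through the long legs in the order given for $H$. In each leg we
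perform pushes to the depths $k,k-1,\ldots,1$. The pushed tokens are the guests
that are not late, in order of decreasing destination depth, followed by
dummies. All these guests are in the pool at that moment. Indeed, each of them
started in the pool, or is early, or represents a forward arc and was released
when its own leg was served. The pushes release the entire previous content of
the leg to the pool. Over all legs they cost $L$.

Third, we deliver the late tokens, which are now all in the pool. Suppose that a
leg has $\ell>0$ missing guests. We maintain the property that it holds $\ell$
dummies on top, followed by its other guests in the correct relative order. Let
$z$ be the missing guest with the deepest destination. Then $\ell\le b(z)$, and
the $k-b(z)$ deepest vertices already hold the correct tokens. Pushing $z$ to
depth $b(z)$ releases one dummy, preserves the property, and costs $b(z)$ swaps.

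Fourth, the long legs are now correct, and we sort the pool. It is a star with
$O(Nk)$ vertices, so $O(Nk)$ swaps suffice.

Let $\mu_j=\min(a_j,b_j)$. The total cost is $L+O(Nk)$, plus $\mu_j$ for each
critical token of index $j$ that represents a backward arc. Every block has
$fND$ such tokens. Within a block, $\mu_j$ exceeds its average over the block by
at most $D$. These tokens therefore cost at most $fN(\sum_{j\in[q]}\mu_j+qD)$.
Since $q$ is even,
\[
 \sum_{j\in[q]}\mu_j=q(k-q)+\sum_{j\in[q]}\min(j,q+1-j)
 =qk-\tfrac34q^2+\tfrac12q,
\]
and the bound follows. \qed
\end{proof}

\subsection{From Swaps to Ordering}

The difficulty in the converse direction is that a solution need not serve the
legs one at a time. It may interleave them in any way, and store tokens in legs
where they do not belong. There is then no single natural ordering of $H$.

However, each $\theta\in[k]$ defines an ordering, namely the order in which the
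clocks reach the value $\theta$. A critical token that goes from $P_u$ to $P_v$
at no extra cost reaches the center when $c_u$ is already large and $c_v$ is
still small. It thus certifies that its arc is forward for a whole range of
values of $\theta$. Every value in this range that it fails to certify is paid
for in Lemma \ref{lem:leg}. This suggests choosing $\theta$ at random.

\begin{lemma}\label{lem:hard}
If there is a solution of cost at most $L+X$, then
\[
 \fas(H)\le\frac{X}{Nq(k-q-D)}.
\]
\end{lemma}

\begin{proof}Let $z$ be a critical token of index $j$ that represents the arc $(u,v)$. We
give it the credit
\[
 cr(z)=\bigl(a_j-c_u(\tau(z))\bigr)^+ +\bigl(b_j+c_v(\tau(z))-k\bigr)^+ .
\]
The first term appears in Lemma \ref{lem:leg} for $P_u$, and the second appears
for $P_v$. Different legs have no edge in common, so summing that lemma over the
long legs gives $\sum_z cr(z)\le X$.

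For $\theta\in[k]$, order the vertices $u$ of $H$ by the first time at which
$c_u$ equals $\theta$. There are no ties, because one swap advances at most one
clock. Call this ordering $O_\theta$. If
\[
 c_v(\tau(z))<\theta\le c_u(\tau(z)),
\]
then $(u,v)$ is forward in $O_\theta$. Consider the set
\[
 W(z)=\{k-b_j+1,\ldots,a_j\}=\{j,\ldots,k-q+j\}.
\]
At most $(a_j-c_u(\tau(z)))^+$ of its elements are greater than $c_u(\tau(z))$,
and at most $(b_j+c_v(\tau(z))-k)^+$ of them are less than or equal to
$c_v(\tau(z))$. We conclude that
\begin{equation}\label{eq:credit}
 |\{\theta\in W(z):(u,v)\text{ is backward in }O_\theta\}|\le cr(z).
\end{equation}

Now choose $r\in[q/D]$ uniformly at random, and then choose $\theta$ uniformly
from
\[
 W_r=\{rD+1,\ldots,k-q+(r-1)D\}.
\]
This set has $k-q-D$ elements, and it is contained in $W(z)$ for every critical
token $z$ with index in $J_r$. These tokens represent each arc exactly once. By
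(\ref{eq:credit}), for fixed $r$ the expected number of backward arcs in
$O_\theta$ is at most their total credit divided by $k-q-D$. Averaging over $r$,
the expected number of backward arcs is at most
\[
 \frac Dq\cdot\frac{X}{k-q-D}.
\]
Some ordering is at least this good. Since $H$ has $ND$ arcs, the lemma
follows. \qed
\end{proof}

\begin{proof}[Theorems \ref{thm:np} and \ref{thm:ug}]
Lemmata \ref{lem:easy} and \ref{lem:hard} give
\begin{align*}
 \frac{\OPT}{Nk^2/2}&\le 1+\left(2\alpha-\tfrac32\alpha^2\right)\fas(H)+O(D/k),\\
 \frac{\OPT}{Nk^2/2}&\ge 1+2\alpha(1-\alpha)\,\fas(H)-O(D/k).
\end{align*}
The constants in the error terms are absolute. Taking $k/D$ to be a large
constant makes these terms as small as we like, and the construction takes
polynomial time. By Lemma \ref{lem:regular}, if the gap $(f,\frac12)$ is hard
then it is NP-hard to achieve any ratio below
\[
 \frac{1+\alpha(1-\alpha)}{1+(2\alpha-\frac32\alpha^2)f}.
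\]
We now apply Theorem \ref{thm:mas}. For $f=\frac14$ and $\alpha=\frac25$ the
ratio is $\frac{1.24}{1.14}=\frac{62}{57}$. For $f=0$ and $\alpha=\frac12$ it is
$\frac54$. \qed
\end{proof}

\section{Legs of Length Two}\label{sec:short}

In the previous section the swaps inside the pool were negligible. This is no
longer true when all legs are short, so here we account for every swap.

\subsection{Construction}

A leg of length $k\in\{1,2\}$ has $k$ \emph{slots}. Its $j$-th slot
\emph{releases} the token that starts at depth $j$, and \emph{receives} the
token whose destination is at depth $k+1-j$.

Let $G(V,E)$ be a $4$-regular graph. For each $v\in V$ and $i\in\{0,1\}$ we
create a leg of length one, whose slot we call $p_v^i$. We also start two empty
lists of slots, $A_v^i$ and $B_v^i$. Then, for each ordered pair $(u,v)$ of
adjacent vertices and all $i,j\in\{0,1\}$, we create a leg of length two. Its
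first slot is appended to $B_u^i$ and its second slot to $A_v^j$.

The gadget of $v$ is the cyclic sequence of slots
\[
 A_v^0,\ p_v^0,\ B_v^0,\ A_v^1,\ p_v^1,\ B_v^1 .
\]
We call $A_v^i,p_v^i,B_v^i$ its \emph{$i$-th half}. Destinations are defined by
the rule that the token released by a slot is the one received by the next slot
of its gadget. The token on the center starts at its destination.

The two slots of a leg of length two lie in different gadgets, so all legs are
active. There are $8|E|$ legs of length two and $2|V|$ of length one. The number
of forced swaps is therefore $F=24|E|+2|V|=50|V|$.

\subsection{From Cover to Swaps}

\begin{lemma}\label{lem:easy2}
If $G$ has a vertex cover $C$ of even size, then there is a solution of cost
$F+|V|+|C|$.
\end{lemma}

\begin{proof}
To \emph{serve} the $j$-th slot of a leg of length $k$ is to push the token that
it receives from the center to depth $k+1-j$. As long as first slots are served
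before the corresponding second slots, this brings to the center the token
needed by the next slot of the gadget. Serving all slots in this way costs $F$
and puts the correct tokens in all legs.

We also allow a slot $p_v^i$ to be \emph{opened} before it is served. This is one
additional swap on its edge. It stores the current token of the center on the
leaf and gives us the token released by $p_v^i$. When an opened slot is later
served, we get the stored token back.

Let $\lambda_v^i$ be the token received by the initial slot of the list
$A_v^i$. After opening $p_v^i$ we can serve all of $B_v^i$, and the center then
holds $\lambda_v^{1-i}$. Divide $C$ into pairs. The solution has three phases.

In the first phase we go through the pairs. For the pair $(u,v)$, let $x$ be the
token currently on the center. We perform the following steps.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
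open & token stored & then serve & center holds\\ \hline
$p_u^0$ & $x$ & $B_u^0$ & $\lambda_u^1$\\
$p_v^0$ & $\lambda_u^1$ & $B_v^0$ & $\lambda_v^1$\\
$p_u^1$ & $\lambda_v^1$ & $B_u^1$ & $\lambda_u^0$\\
$p_v^1$ & $\lambda_u^0$ & $B_v^1$ & $\lambda_v^0$
\end{tabular}
\end{center}
Only first slots are served in this phase.

In the second phase, for each $w\notin C$ we open $p_w^0$ and serve the whole
gadget of $w$ in cyclic order, from $B_w^0$ to $p_w^0$. This leaves the token on
the center unchanged. All neighbors of $w$ are in $C$, so for each second slot
served here the corresponding first slot was served in the first phase.

All first slots of legs of length two have now been served. In the third phase
we go through the pairs in reverse order. When we reach the pair $(u,v)$ the
center holds $\lambda_v^0$. We serve
\[
 A_v^0,\,p_v^0,\quad A_u^1,\,p_u^1,\quad A_v^1,\,p_v^1,\quad A_u^0,\,p_u^0
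\]
in this order. By the table, the four opened slots return
$\lambda_u^1,\lambda_v^1,\lambda_u^0$ and $x$, respectively. Each of the first
three is exactly the token needed next. The token $x$ is the one needed for the
preceding pair or, for the first pair, the center's own token.

Every slot has been served once, and the number of openings is
$2|C|+(|V|-|C|)=|V|+|C|$. \qed
\end{proof}

\subsection{From Swaps to Cover}

We will show that every gadget is responsible for at least one unit of excess.
Those that are responsible for no more will form an independent set.

\begin{lemma}\label{lem:hard2}
Given a solution of cost at most $F+|V|+X$, we can find in polynomial time a
vertex cover of $G$ of size at most $X$.
\end{lemma}

\begin{proof}
For a slot $e$, let $t(e)=\tau(z)$, where $z$ is the token released by $e$. Call
$e$ \emph{bad} if $t(e)<t(e')$, where $e'$ is the slot preceding $e$ in its
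gadget. A second slot $e$ is also called bad if $t(e)<t(e_1)$, where $e_1$ is
the first slot of its leg.

We claim that the excess of a leg is at least the number of its bad slots.
Suppose that the first (or only) slot of a leg of length $k$ is bad. Then the
guest with destination depth $k$ first reaches the center when the clock is at
least $1$, so its term in Lemma \ref{lem:leg} is at least $1$. Suppose next that
the second slot $e$ is bad. If $t(e)<t(e_1)$, then the native from depth $2$ is
the first to reach the center, and its term is $2-1=1$. Otherwise, both natives
reach the center before the guest with destination depth $1$ does, and the term
of this guest is $1+2-2=1$. The two slots use different terms, which proves the
claim. Hence, there are at most $|V|+X$ bad slots.

Every gadget has a bad slot, namely the one with the smallest value of $t$. Call
a vertex \emph{honest} if its gadget has no other bad slot. At most $X$ vertices
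are dishonest, and it remains to show that they cover all edges.

Suppose that $u$ and $v$ are adjacent and honest. Choose $i,j$ so that the $i$-th
half of the gadget of $u$ and the $j$-th half of the gadget of $v$ contain no bad
slot. Then $t$ increases along each of these halves. There is a leg with first
slot $e_1\in B_u^i$ and second slot $e_2\in A_v^j$. As $e_2$ is not bad,
\[
 t(p_u^i)<t(e_1)<t(e_2)<t(p_v^j).
\]
The leg with slots in $B_v^j$ and $A_u^i$ gives $t(p_v^j)<t(p_u^i)$ in the same
way, a contradiction. \qed
\end{proof}

\begin{proof}[Theorem \ref{thm:short}]
Replacing $G$ by two disjoint copies of itself does not affect Theorem
\ref{thm:vc}, so we may assume that $\vc(G)$ is even. By Lemmata \ref{lem:easy2}
and \ref{lem:hard2} we have $\OPT=51|V|+\vc(G)$. Since $G$ is regular,
$\vc(G)\ge|V|/2$, and so $\OPT\le103\,\vc(G)$. A solution of cost at most
$(1+\delta)\OPT$ thus yields a vertex cover of size at most
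$(1+103\delta)\vc(G)$. By Theorem \ref{thm:vc}, finding one is NP-hard for every
$\delta<\frac1{52\cdot103}=\frac1{5356}$. \qed
\end{proof}

\section{Conclusions}

We have shown that Token Swapping on trees has no approximation scheme unless
P=NP, even on a star in which some edges are subdivided once. The exact threshold
for trees remains open, as the best known ratio is $2$. Our constants are
probably not the best possible even for spiders, since Lemma \ref{lem:leg}
charges each token separately for being early or late and ignores some of the
swaps between such tokens. Also, both reductions rely on a center of large
degree. It would be interesting to know whether the problem is APX-hard on trees
of bounded degree.

\end{document}
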